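\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Random cones violate the Hirsch bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\pos}{{\rm pos}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $C_N$ be the isotropic Cover--Efron cone generated by $N$ random vectors in $\R^d$. We show that there is a constant $\delta_0<1$ such that, for $d/N\ge\delta_0$ and $N-d\ge 19$, the cross-section of $C_N$ is a counterexample to the Hirsch conjecture, with probability tending to one as $d\to\infty$. A corresponding result holds for Gaussian polytopes, and hence for random projections of regular simplices. Thus, in a range of proportionally growing dimensions, failure of the Hirsch bound is the typical case. If $d/N$ tends to a limit larger than $1/2$ and $N-d\to\infty$, we show further that any given simple polytope appears, with probability tending to one, as a face of the cross-section of the polar cone. In particular, the non-revisiting path property fails throughout this range.
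\end{abstract}

\section{Introduction}\label{sec1}

We take up a question raised in \cite{BDGHL}: ``Moving beyond the worst-case bounds, one may ask for which families of polyhedra does the Hirsch conjecture hold, or more optimistically, are there families for which we can significantly beat the Hirsch conjecture?'' This conjecture, dating from 1957, asserted that the graph of a $d$-polytope with $n$ facets has diameter at most $n-d$. It holds for $0/1$-polytopes \cite{Nad89}, for network flow polytopes \cite{BDF18}, and for the polars of flag polytopes \cite{AB14}. Santos \cite{San12} disproved it by an example in dimension $43$, and Matschke, Santos and Weibel \cite{MSW15} lowered the dimension to $20$. These examples arise from carefully designed five-dimensional polytopes by successive suspensions and small perturbations, which might suggest that counterexamples are exceptional.

Random polytopes, by contrast, have served as a source of short paths; see Vershynin \cite{Ver09} and the work on the simplex method described there. For intersections of $n$ random halfspaces tangent to the unit sphere, lower bounds for the diameter go back to Borgwardt and Huhn \cite{BH99}. Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDGHL} proved upper and lower bounds when $n$ is exponentially large in $d$; for such $n$ the diameter lies far below $n-d$. If the number of random vectors is proportional to the dimension, much is known about face numbers and neighborliness, through the work of Vershik and Sporyshev \cite{VS92}, Donoho and Tanner \cite{DT09,DT10}, and Hug and Schneider \cite{HS22}. We show here that the random cones and polytopes considered in this line of work violate the Hirsch bound, in a part of the proportional regime. We know of no earlier result of this kind for a standard model of random polytopes.

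Let $X_1,\dots,X_N$ be independent random vectors in $\R^d$ with a common distribution $\phi$. Their positive hull, conditioned to be different from $\R^d$, is the {\em Cover--Efron cone} $C_N$ (see \cite{CE67,HS22}). We take $\phi$ to be rotation invariant, without an atom at the origin $o$. Only the directions of the vectors matter, so we may take the standard Gaussian distribution.

For a polytope or pointed polyhedral cone $C$, let $\Delta(C)$ be the diameter of the graph whose nodes are the facets of $C$, two of them being adjacent if they share a face of codimension two. In its polar form, the Hirsch bound for a $d$-polytope $C$ with $f_0(C)$ vertices reads $\Delta(C)\le f_0(C)-d$. The cross-section of $C_N$ has dimension $d-1$ and at most $N$ vertices. Hence it is a counterexample whenever $\Delta(C_N)>N-d+1$.

We denote by $q_0$ the least value of $f_0(C)-\dim C$ among all polytopes $C$ violating the bound. By \cite{BS11} and \cite{MSW15},
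$$ 7\le q_0\le 20.$$

\noindent{\bf Convention.} The integer $N>d$ is a function of $d$, and the limits in the theorems refer to $d\to\infty$. The cone $C_N$ is always the isotropic one.

\begin{theorem}\label{T1}
There is a constant $\delta_0<1$ with the following property. If
$$ \frac{d}{N}\ge\delta_0\qquad\text{and}\qquad N-d+1\ge q_0$$
for all large $d$, then
$$ \lim_{d\to\infty}\bP\big(\Delta(C_N)>N-d+1\big)=1.$$
\end{theorem}

The second assumption cannot be weakened, by the definition of $q_0$. Thus, in the range $d/N\ge\delta_0$, the random cone is a counterexample with high probability as soon as a counterexample with these parameters exists at all.

The theorem can also be read as a statement on linear programs in standard form. If $G$ is an $m\times N$ matrix with independent standard normal entries, $m\ge 19$, and $N/m$ exceeds an absolute constant, then the feasible set of
$$ Gx=o,\qquad x_1+\dots+x_N=1,\qquad x\ge 0$$
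has two vertices which cannot be joined by $m+1$ or fewer pivot steps, with probability tending to one as $N\to\infty$.

The same phenomenon occurs for the {\em Gaussian polytope} $\Pi_N$, the convex hull of $N$ independent standard Gaussian points in $\R^d$. By Baryshnikov and Vitale \cite{BV94}, its combinatorial type is distributed like that of a uniform random projection of the regular simplex with $N$ vertices.

\begin{theorem}\label{T2}
There is a constant $\delta_1<1$ with the following property. If
$$ \frac{d}{N}\ge\delta_1\qquad\text{and}\qquad N-d\ge q_0$$
for all large $d$, then
$$ \lim_{d\to\infty}\bP\big(\Delta(\Pi_N)>N-d\big)=1.$$
\end{theorem}

A path of successively adjacent facets of a cone is {\em non-revisiting} if, for each extreme ray, the facets of the path containing this ray are consecutive. The conjecture of Klee and Wolfe on the existence of such paths is equivalent to the Hirsch conjecture as a statement about all polytopes \cite{KW67}. For a single polytope it is the stronger property. It already fails when $d/N$ passes the threshold $1/2$ known from \cite{HS22}.

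\begin{theorem}\label{T3}
Suppose that
$$ \frac{d}{N}\to\delta\in\left(\tfrac12,1\right]\qquad\text{and}\qquad N-d\to\infty.$$
Let $Q$ be a fixed simple polytope of positive dimension. Then, with probability tending to one, the polar cone $C_N^\circ$ has a face whose cross-section is combinatorially isomorphic to $Q$. In particular, with probability tending to one, $C_N$ has two facets which are not joined by a non-revisiting path.
\end{theorem}

If $N-d$ is bounded, Theorems \ref{T1} and \ref{T2} are easy: the Gale diagram consists of many random vectors in a fixed space, so it contains an approximate copy of the diagram of a counterexample. Their substance lies in the case where $N-d$ is proportional to $N$. Then the Gale diagram has only a bounded number of vectors per dimension. We first transform a counterexample into an obstruction of bounded size, which acts near only one of the two facets to be joined. We then find, among exponentially many candidates, a nearly degenerate facet at which this obstruction can be installed.

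We point out what is not proved. The existence of one counterexample \cite{San12} is used as an input. The constants $\delta_0,\delta_1$ depend on this example, and we have no useful numerical values for them; we do not know whether Theorem \ref{T1} holds for every $\delta_0>1/2$. Further, we show only that the Hirsch bound is exceeded by at least one.

Section \ref{sec2} translates the problem into Gale diagrams. Sections \ref{sec3} and \ref{sec4} contain the probabilistic and the geometric auxiliary results. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec5}, and Theorem \ref{T3} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $[n]=\{1,\dots,n\}$, and $|\cdot|$ for both the Euclidean norm and cardinality. A {\em Gaussian matrix} has independent standard normal entries. For a matrix $G$ with columns $g_j$, the submatrix with columns $g_j$, $j\in T$, is denoted by $G_T$. The set obtained from $T$ by replacing $i$ by $j$ is written as $T-i+j$.

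Let $G$ be an $m\times n$ matrix in general position, that is, any $m$ of its columns are linearly independent. We put
$$ P(G):=\{x\in\R^n: x\ge 0,\ Gx=o,\ x_1+\dots+x_n=1\}.$$
A {\em positive circuit} of $G$ is a set $T\subset[n]$ with $m+1$ elements such that the vectors $g_j$, $j\in T$, satisfy a linear relation with strictly positive coefficients. If $P(G)$ is not empty, it is a simple polytope, and the positive circuits are the supports of its vertices. The points of $P(G)$ with support in a set $J$ form a face, which is either empty or of dimension $|J|-m-1$. Hence two vertices are adjacent if and only if their circuits have $m$ common elements, and
\begin{equation}\label{two}
\text{a set of $m+2$ indices contains at most two positive circuits.}
\end{equation}

Two disjoint positive circuits $U,V$ form a {\em blocked pair} if there is no sequence of positive circuits
\begin{equation}\label{path}
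U=T_0,\ T_1,\ \dots,\ T_{m+1}=V
\end{equation}
in which each step replaces an element of $U$ by an element of $V$. This property depends only on $G_{U\cup V}$. Since $|U|=|V|=m+1$, every path of length at most $m+1$ from $U$ to $V$ must be of this form. Therefore,
\begin{equation}\label{blocked}
\text{if $G$ has a blocked pair, then $P(G)$ has graph diameter larger than $m+1$.}
\end{equation}

Next we recall the Gale diagrams of our random objects; compare \cite{FNP25,Kab26,Sch21}. The map $y\mapsto(-\langle y,X_j\rangle)_{j\in[N]}$ is almost surely a linear isomorphism from the polar of $\pos\{X_1,\dots,X_N\}$ onto $W\cap\R^N_+$, where $W$ is the row space of the matrix $(X_1,\dots,X_N)$. The subspace $W$ is uniformly distributed, and so is the kernel of a Gaussian $m\times N$ matrix $G$ with
$$ m=N-d.$$
Thus the combinatorial type of the cross-section of $C_N^\circ$ is distributed like that of $P(G)$, given that $P(G)\ne\emptyset$. The events which we shall show to be likely all imply that $P(G)\neq\emptyset$. The conditioning can only increase their probabilities, and we may disregard it.

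For the Gaussian polytope, one adjoins the vector $(1,\dots,1)$ to $W$. The orthogonal complement of the resulting space is uniformly distributed among the subspaces of $(1,\dots,1)^\perp$ of dimension
$$ m=N-d-1.$$
Hence the combinatorial type of the polar of $\Pi_N$ is distributed like that of $P(\widetilde G)$, where $\widetilde G$ arises from a Gaussian $m\times N$ matrix by subtracting from each column the mean of all columns. Both $G$ and $\widetilde G$ are almost surely in general position. In both models, the bound to be exceeded is $m+1$.

Finally, by a {\em system} in $\R^q$ we mean a finite family of vectors $a_\alpha$, $\alpha\in I$, together with a unit vector $b$ which is not in the positive hull of fewer than $q$ of them. A {\em base} of the system is a set $B\subset I$ with $|B|=q$ and $b\in\pos\{a_\alpha:\alpha\in B\}$. By Carath\'eodory's theorem, the vectors of a base are linearly independent, and $b$ has positive coefficients with respect to them. By continuity, there are constants $\kappa,M>0$ such that, for every base $B$ and all vectors $a'_\alpha$ with $|a'_\alpha-a_\alpha|<\kappa$,
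\begin{equation}\label{stable}
b=\sum_{\alpha\in B}z_\alpha a'_\alpha\qquad\text{with}\quad z_\alpha>0,\quad \sum_{\alpha\in B}z_\alpha\le M.
\end{equation}

Let $Q$ be a simple polytope with facets indexed by $I$, and let $q=|I|-\dim Q$. Using the slacks of the facet inequalities as coordinates, we can write
\begin{equation}\label{slack}
Q=\Big\{z\in\R^I: z\ge 0,\ \sum_{\alpha\in I}z_\alpha a_\alpha=b\Big\}
\end{equation}
with a system in $\R^q$. Its bases are the supports of the vertices of $Q$. Since $Q$ is bounded, some linear functional is positive on all $a_\alpha$.

\section{Auxiliary results on Gaussian matrices}\label{sec3}

The aim of this section is to find $m+1-q$ columns of a Gaussian matrix with $m$ rows which are, up to an exponentially small error, positively dependent.

First we need a rule for choosing a positive circuit which does not distort the distribution of its columns, apart from their signs. We use Wendel's sign-changing argument \cite{Wen62}, combined with a lexicographic choice, as is familiar from the sign-invariant model of linear programming \cite{AKS87}.

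Let $H=(h_1,\dots,h_\ell)$ be a $k\times\ell$ matrix in general position. Consider sets
$$T=\{1\}\cup F\cup\{t\},\qquad F\subset\{2,\dots,t-1\},\quad |F|=k-1.$$
We call $T$ {\em distinguished} if it is a positive circuit and all $h_j$ with $j<t$, $j\notin F$, lie on the same side of the hyperplane spanned by the vectors $h_i$, $i\in F$. By $\xi_n$ we denote a binomial random variable with parameters $n$ and $1/2$.

\begin{lemma}\label{L1}
There is at most one distinguished set. If $H$ is Gaussian and $\mathcal A$ is a Borel set of $k\times(k+1)$ matrices which is invariant under sign changes of columns, then
$$ \bP(\text{there is a distinguished $T$, and }H_T\in\mathcal A)=\bP(\xi_{\ell-1}\ge k)\,\bP(H_{[k+1]}\in\mathcal A).$$
\end{lemma}

\begin{proof}
Let $T$ be distinguished, and let $f$ be the linear functional with $f(h_1)=1$ and $f(h_i)=0$ for $i\in F$. Then $f(h_t)<0$. If $-h_1=\sum_{j=2}^t x_jh_j$ with $x_j\ge 0$, then
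$$ x_t\,|f(h_t)|=1+\sum_{j=2}^{t-1}x_jf(h_j)\ge 1,$$
with equality precisely if $x$ is supported in $F\cup\{t\}$. Hence $t$ is the least index with $-h_1\in\pos\{h_2,\dots,h_t\}$, and $F\cup\{t\}$ is the support of the unique representation minimizing $x_t$. This proves the uniqueness.

Now condition on the columns up to their signs. This determines whether $H_T\in\mathcal A$. A given set $T$ of the above form is distinguished with conditional probability $2^{-k}2^{-(t-k-1)}=2^{-(t-1)}$. It remains to note that
$$ \sum_{t=k+1}^{\ell}\binom{t-2}{k-1}2^{-(t-1)}=\bP(\xi_{\ell-1}\ge k),$$
since both sides give the probability that the $k$th head appears within $\ell-1$ tosses of a fair coin.
\end{proof}

For a positive circuit $T$ of a $k\times n$ matrix $H$, let $u_T\in\R^n$ be the nonnegative unit vector with support $T$ and $Hu_T=o$. Given $\gamma>0$, we say that $T$ is {\em $\gamma$-regular} if all nonzero coordinates of $u_T$ and all $k$ singular values of $H_T$ are at least $e^{-\gamma k}$. A set of vectors is {\em $\sigma$-separated} if its mutual distances are at least $\sigma$.

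\begin{lemma}\label{L2}
Let $\varepsilon>0$. There are $\sigma\in(0,1)$ and $c_0>0$ such that, for every $\gamma>0$, the following holds with some $c_1>0$ and for all large $k$. Let $H$ be a Gaussian $k\times n$ matrix, where $n=\lceil(2+\varepsilon)k\rceil$. With probability at least $1-e^{-c_1k}$, it has at least $e^{c_0k}$ positive circuits $T$ which are $\gamma$-regular and whose vectors $u_T$ are $\sigma$-separated.
\end{lemma}

\begin{proof}
Put $\ell=\lceil(2+\varepsilon/2)k\rceil$. Since $\ell/n$ tends to a limit smaller than one, we can choose $\mu\in(0,1/4)$ and $c_0>0$ such that, with $s=\lfloor 2\mu k\rfloor$,
\begin{equation}\label{count}
\binom{k+1}{s}\left(\frac{\ell}{n}\right)^{k+1-s}\le\frac12\,e^{-c_0k}
\end{equation}
for all large $k$. Let $\zeta$ be a standard Gaussian vector in $\R^{k+1}$, and choose $\theta\in(0,1)$ with $\bP(|\zeta_1|<2\theta)\le\mu/2$. Let $\mathcal A$ be the set of $k\times(k+1)$ matrices $A$ such that
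\begin{enumerate}
\item[(i)] all $k$ singular values of $A$ are at least $e^{-\gamma k}$;
\item[(ii)] all coordinates of a unit vector in the kernel of $A$ have modulus at least $e^{-\gamma k}$;
\item[(iii)] at most $\mu k$ of these coordinates have modulus less than $\theta/\sqrt k$.
\end{enumerate}
This set is invariant under sign changes of columns.

For a Gaussian matrix $A$, each condition fails with a probability that is exponentially small in $k$. To see this for (i), consider the first $k$ columns. The least singular value of $A$ is at least that of this square submatrix, hence at least $k^{-1/2}$ times the least distance of one of its columns from the span of the others. Each such distance is distributed like $|\zeta_1|$, so (i) fails with probability at most $k^{3/2}e^{-\gamma k}$. The unit kernel vector is, up to sign, distributed like $\zeta/|\zeta|$, and $|\zeta|>2\sqrt k$ has exponentially small probability. Thus (ii) is handled by a union bound, and (iii) by Hoeffding's inequality.

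Call a positive circuit $T$ of $H$ {\em good} if $H_T\in\mathcal A$. Let $\pi:[\ell]\to[n]$ be a uniform random injection, independent of $H$. We apply Lemma \ref{L1} to the columns $h_{\pi(1)},\dots,h_{\pi(\ell)}$. Since $\bP(\xi_{\ell-1}<k)$ is also exponentially small, the image of $\pi$ contains a good circuit with probability at least $1-\frac12e^{-c_1k}$, for some $c_1>0$. By Markov's inequality, with probability at least $1-e^{-c_1k}$ the matrix $H$ satisfies
\begin{equation}\label{half}
\bP(\text{the image of $\pi$ contains a good circuit}\mid H)\ge\frac12.
\end{equation}

Fix such a matrix, and choose a maximal family of good circuits with $|T\setminus T'|>2\mu k$ for any two members. If the image of $\pi$ contains a good circuit, then it contains $k+1-s$ elements of some member of the family. For a given member, the probability of this is at most the left side of (\ref{count}). By (\ref{half}), the family has at least $e^{c_0k}$ members. For two members $T,T'$, condition (iii) shows that $u_T$ has more than $\mu k$ coordinates of size at least $\theta/\sqrt k$ outside $T'$. Hence $|u_T-u_{T'}|\ge\theta\sqrt\mu=:\sigma$.
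\end{proof}

The vectors $u_T$ need not be nearly orthogonal. In the following second moment argument, we therefore first condition on the directions which they have in common.

\begin{lemma}\label{L3}
Fix $q\in\N$ and $\sigma\in(0,1)$. Let $S$ be a $\sigma$-separated set of unit vectors in $\R^n$, let $0<\eta\le1$, and let $\Gamma$ be a Gaussian $q\times n$ matrix. Then
$$ \bP\big(|\Gamma x|\le\eta\text{ for some }x\in S\big)\to1\qquad\text{as }|S|\,\eta^q\to\infty,$$
uniformly in $n$, $S$ and $\eta$.
\end{lemma}

\begin{proof}
Fix $s\in\N$ and $R\ge 1$. Since $|S|\to\infty$, we may assume that $n>s$. The matrix $|S|^{-1}\sum_{x\in S}xx^\top$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ with sum one. Let $E$ be spanned by eigenvectors for $\lambda_1,\dots,\lambda_s$, and let $x'$ be the orthogonal projection of $x$ to $E^\perp$. Then
\begin{equation}\label{overlap}
\frac{1}{|S|^2}\sum_{x,y\in S}\langle x',y'\rangle^2=\sum_{i>s}\lambda_i^2\le\frac1s.
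\end{equation}
Moreover, at most $n_s:=(1+4/\sigma)^{s+1}$ points of $S$ lie within distance $\sigma/4$ of a given subspace of dimension at most $s+1$. Indeed, their projections to this subspace form a $(\sigma/2)$-separated subset of its unit ball.

We have $\bE|\Gamma(x-x')|^2\le q$. Hence, with probability at least $1-2q/R^2$, at least half of the points $x\in S$ satisfy $|\Gamma(x-x')|\le R$. We condition on a restriction of $\Gamma$ to $E$ with this property. The restriction to $E^\perp$ is independent of it, and the following probabilities refer to the latter. For large $|S|$, the set
$$ S':=\{x\in S:|\Gamma(x-x')|\le R,\ |x'|>\sigma/4\}$$
has at least $|S|/3$ elements. By $C$ we denote constants depending only on $q,\sigma,R$.

For $x\in S'$, the event $A_x:=\{|\Gamma x|\le\eta\}$ requires the standard Gaussian vector $\Gamma x'/|x'|$ to lie in a certain ball. This ball has radius at least $\eta$ and is contained in the ball of radius $R':=4(R+1)/\sigma$ about $o$. Thus
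\begin{equation}\label{lower}
\bP(A_x)\ge\eta^q/C.
\end{equation}
Let $x,y\in S'$, where $y$ has distance more than $\sigma/4$ from $E+\R x$. The cosine $\rho$ of the angle between $x'$ and $y'$ then satisfies $1-\rho^2\ge\sigma^2/16$. The joint density of $\Gamma x'/|x'|$ and $\Gamma y'/|y'|$ at $(v,w)$, divided by the product of the marginal densities, equals
$$ (1-\rho^2)^{-q/2}\exp\left(\frac{2\rho\langle v,w\rangle-\rho^2(|v|^2+|w|^2)}{2(1-\rho^2)}\right).$$
For $|v|,|w|\le R'$, this is at most $1+C|\rho|$. Since $|x'|,|y'|>\sigma/4$, we get
$$ \frac{\bP(A_x\cap A_y)}{\bP(A_x)\bP(A_y)}\le 1+C|\langle x',y'\rangle|.$$
For each $x$, there remain at most $n_s$ points $y$, and for these the quotient is at most $C\eta^{-q}$, by (\ref{lower}).

The random variable $|S'|^{-1}\sum_{x\in S'}{\bf 1}_{A_x}/\bP(A_x)$ has expectation one. By these estimates, (\ref{overlap}) and the Cauchy--Schwarz inequality, its variance is at most $C/\sqrt s+Cn_s/(|S|\eta^q)$. Chebyshev's inequality now shows that the unconditional probability that $|\Gamma x|>\eta$ for all $x\in S$ is at most
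$$ \frac{2q}{R^2}+\frac{C}{\sqrt s}+\frac{Cn_s}{|S|\eta^q}.$$
We let first $|S|\eta^q$, then $s$, and finally $R$ tend to infinity.
\end{proof}

Now fix $q\in\N$ and $\varepsilon>0$. With $c_0$ from Lemma \ref{L2}, we put, for $m>q$,
\begin{equation}\label{param}
k=m-q,\qquad n=\lceil(2+\varepsilon)k\rceil,\qquad \gamma=\frac{c_0}{4q}.
\end{equation}
For an $m\times n$ matrix $G$, let $G'$ consist of its first $k$ rows and $G''$ of its last $q$ rows. Vectors $g\in\R^m$ are split accordingly into $g'$ and $g''$. A {\em core} of $G$ is a $\gamma$-regular positive circuit $K$ of $G'$ such that
$$ 0<|G''u_K|\le e^{-3\gamma k}.$$
Note that $|K|=m+1-q$.

\begin{lemma}\label{L4}
Let $G$ be Gaussian, and let $\mathcal E$ be the set of $k\times n$ matrices having a family of circuits as in Lemma \ref{L2}. Then $\bP(G'\notin\mathcal E)\le e^{-c_1k}$ for large $m$, and
$$ \lim_{m\to\infty}\ \sup_{H\in\mathcal E}\ \bP(G\text{ has no core}\mid G'=H)=0.$$
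\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{L2}. For the second, we apply Lemma \ref{L3} to the set $S$ of the vectors $u_T$, with $\Gamma=G''$ and $\eta=e^{-3\gamma k}$. Here $|S|\eta^q\ge e^{c_0k/4}$, and almost surely $G''u_T\ne o$ for all $T$.
\end{proof}

\section{Auxiliary results on systems of vectors}\label{sec4}

A core allows us to reproduce any given system in $\R^q$ by vectors in $\R^m$. Each of these vectors has to satisfy only a condition on a $q$-dimensional projection, whose probability does not depend on $m$.

\begin{lemma}\label{L5}
Let a system in $\R^q$ be given, with $\kappa$ as in {\rm(\ref{stable})}, and let $m$ be sufficiently large. For every core $K$ of $G$ there is a $q\times m$ matrix $L$ with orthonormal rows, depending only on $G_K$, with the following property. If $B$ is a base and the vectors $v_\alpha\in\R^m$, $\alpha\in B$, satisfy
$$ |Lv_\alpha-a_\alpha|<\kappa\qquad\text{and}\qquad|v_\alpha|\le m,$$
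then the $m+1$ vectors $g_j$, $j\in K$, and $v_\alpha$, $\alpha\in B$, satisfy a linear relation with strictly positive coefficients.
\end{lemma}

\begin{proof}
Put $A=G'_K$, and let $A^+=A^\top(AA^\top)^{-1}$. Then $AA^+$ is the identity, and $A^+$ has operator norm at most $e^{\gamma k}$. We regard $u=u_K$ as a vector in $\R^K$ and put
$$ r=G''_Ku,\qquad D=G''_KA^+.$$
Since $r\ne o$, there is an orthogonal $q\times q$ matrix $O$ such that $\Lambda:=O(I_q+DD^\top)^{-1/2}$ satisfies $\Lambda r=-\rho b$ with some $\rho>0$. As $\Lambda$ has operator norm at most one, $\rho\le|r|\le e^{-3\gamma k}$. We define
$$ Lg:=\Lambda(g''-Dg')\qquad\text{for }g\in\R^m.$$
Then $LL^\top=\Lambda(DD^\top+I_q)\Lambda^\top=I_q$.

By (\ref{stable}), there is a vector $w=\sum_{\alpha\in B}z_\alpha v_\alpha$ with $z_\alpha>0$, $Lw=b$ and $|w|\le Mm$. The equation $Lw=b$ says that $w''-Dw'=-r/\rho$. For
$$ x:=\rho^{-1}u-A^+w'$$
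we obtain $G'_Kx=-w'$ and $G''_Kx=r/\rho-Dw'=-w''$. Thus $G_Kx+w=o$. Each coordinate of $x$ is at least $e^{2\gamma k}-Mm\,e^{\gamma k}$, which is positive for large $m$.
\end{proof}

We now construct the obstruction. By the $d$-step theorem of Klee and Walkup \cite[Sect.~2]{KW67} and the definition of $q_0$, there is a simple $q_0$-polytope $Q_0$ with $2q_0$ facets which has two vertices lying in no common facet and having distance larger than $q_0$. Geometrically, we take a wedge over $Q_0$, truncate one vertex, and move the new facet to infinity. Wedges and truncations are classical tools in this area \cite{HK98,KW67}.

\begin{lemma}\label{L6}
Let $q=q_0$. There are a system in $\R^q$, a partition $I=Y\cup Z$ of its index set, and a family $\cR$ of its bases, such that the following holds.
\begin{enumerate}
\item[{\rm(a)}] $Y\in\cR$.
\item[{\rm(b)}] For $B\in\cR$ and $\beta\in Z\setminus B$, there is $\alpha\in B$ such that $B-\alpha+\beta$ is a base. If $\alpha\in Y$, this base belongs to $\cR$.
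\item[{\rm(c)}] $\pos\{a_\alpha:\alpha\in Z\}=\R^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $Q_0$ in the form (\ref{slack}), with vectors $\hat a_\alpha$ and $\hat b$. The supports $Y$ and $Z_0$ of the two distant vertices partition the index set. Choose $\omega\in Z_0$, introduce a new index $\omega'$ with $\hat a_{\omega'}:=\hat a_\omega$, and put
$$ Z=Z_0\cup\{\omega'\},\qquad I=Y\cup Z.$$
The enlarged family is again a system, and (\ref{slack}) associates with it a simple polytope $\widehat Q$. We refer to its bases as {\em old bases}. None of them contains both $\omega$ and $\omega'$.

The function $\lambda(z):=\sum_{\alpha\notin Z_0}z_\alpha$ vanishes at the vertex of $\widehat Q$ with support $Z_0$, and it is positive at all other vertices. Let $\tau>0$ be smaller than all these positive values, and define
$$ b:=-\hat b,\qquad a_\alpha:=\begin{cases}\hat a_\alpha&\text{if }\alpha\in Z_0,\\ \hat a_\alpha-\hat b/\tau&\text{if }\alpha\notin Z_0.\end{cases}$$
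For $z\in\widehat Q$ we then have
\begin{equation}\label{new}
\sum_{\alpha\in I}z_\alpha a_\alpha=\left(\frac{\lambda(z)}{\tau}-1\right)b.
\end{equation}
Conversely, suppose that $z\ge0$ and $\sum z_\alpha a_\alpha=b$. Then $z\neq o$, and $\sum z_\alpha\hat a_\alpha=t\hat b$ for some real $t$. Applying a linear functional which is positive on all $\hat a_\alpha$, and hence on $\hat b$, we see that $t>0$. Thus $z/t\in\widehat Q$, and $z$ has at least $q$ nonzero coordinates. This shows that the vectors $a_\alpha$ and $b$ form a system. By (\ref{new}), every old base different from $Z_0$ is a base of it.

Let $\cR$ be the family of old bases which can be reached from $Y$ through a sequence of old bases, each step replacing an element of $Y$ by an element of $Z$. The sequence without steps is allowed. We claim that
\begin{equation}\label{meets}
B\cap Y\ne\emptyset\qquad\text{for all }B\in\cR.
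\end{equation}
Otherwise, some old base contained in $Z$ would be reached in exactly $q$ steps. Renaming $\omega'$ as $\omega$ along the sequence, we would get a path of length at most $q$ from $Y$ to $Z_0$ in the graph of $Q_0$, a contradiction. In particular, $Z_0\notin\cR$. Hence $\cR$ consists of bases of the new system, and (a) holds.

Let $B\in\cR$ and $\beta\in Z\setminus B$. The points of $\widehat Q$ with support in $B\cup\{\beta\}$ form an edge, whose second endpoint has an old base $B^*=B-\alpha+\beta$ as its support. If $\alpha\in Y$, then $B^*\in\cR$. If not, then $B^*\cap Y=B\cap Y$. In both cases, (\ref{meets}) gives $B^*\ne Z_0$. This proves (b).

Finally, consider the segment joining the vertices of $\widehat Q$ with supports $Z_0$ and $Z_0-\omega+\omega'$. Its relative interior contains a point $z$ with $\lambda(z)=\tau$, and this point has support $Z$. By (\ref{new}), the vectors $a_\alpha$, $\alpha\in Z$, satisfy a linear relation with strictly positive coefficients. Since those with $\alpha\in Z_0$ span $\R^q$, assertion (c) follows.
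\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec5}

By Section \ref{sec2}, and in particular (\ref{blocked}), it suffices to show that the matrix $G$, respectively $\widetilde G$, has a blocked pair with probability tending to one. In both theorems we have $m+1\ge q_0$ and $N\to\infty$. Passing to subsequences, we may assume that $m$ is constant or that $m\to\infty$.

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T1}.

First let $m$ be constant. The simple polytope $Q_0\times[0,1]^{m+1-q_0}$ has dimension $m+1$ and $2m+2$ facets. It has two vertices without a common facet whose distance exceeds $m+1$. The positive hull of its slack representation is of the form $\ker G_0\cap\R_+^{2m+2}$, with an $m\times(2m+2)$ matrix $G_0$. The origin is not in the convex hull of any $m$ columns of $G_0$. Therefore, for any $m+1$ columns, it lies either in the interior of their convex hull or outside this hull, and this is not changed by small perturbations. Thus every matrix in general position which is sufficiently close to $G_0$ has a blocked pair. It follows that $2m+2$ independent Gaussian columns have a blocked pair with positive probability. The number of disjoint groups of $2m+2$ columns in $G$ tends to infinity, which settles this case.

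Now let $m\to\infty$. We use the system of Lemma \ref{L6}, and the parameters (\ref{param}) with $q=q_0$ and $\varepsilon=1$. By (c), we can decrease $\kappa$ so that
\begin{equation}\label{kappa}
\max_{\alpha\in Z}\,\langle y,a_\alpha\rangle\ge\kappa|y|\qquad\text{for all }y\in\R^q.
\end{equation}
Let $p>0$ be the least standard Gaussian measure of the balls of radius $\kappa$ about the points $a_\alpha$, $\alpha\in I$. Choose an integer $C_0\ge2$ so large that
\begin{equation}\label{C0}
2e|Z|C_0\,e^{-p(C_0-1)/2}\le e^{-1},
\end{equation}
and put
$$ C_1:=3+|I|C_0,\qquad \delta_0:=1-\frac{1}{C_1},\qquad \bar n:=n+|I|C_0m.$$
If $d/N\ge\delta_0$, then $\bar n\le C_1m\le N$. We shall use only the first $\bar n$ columns of $G$.

By Lemma \ref{L4}, the first $n$ columns have a core, with probability tending to one. We condition on these columns, assume that they have a core, and let $K$ be the lexicographically first one. Let $L$ be given by Lemma \ref{L5}. To the indices $n+1,\dots,\bar n$ we assign {\em labels} from $I$ in a fixed way, using each label $C_0m$ times. An index $j$ with label $\alpha$ is called {\em accepted} if $|Lg_j-a_\alpha|<\kappa$. Since $Lg_j$ is a standard Gaussian vector in $\R^q$, the indices are accepted independently, each with probability at least $p$.

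We claim that the following three statements hold, except with a conditional probability that is exponentially small in $m$, uniformly in the first $n$ columns.
\begin{enumerate}
\item[(i)] $|g_j|\le m$ for $n<j\le\bar n$.
\item[(ii)] Every label is carried by some accepted index.
\item[(iii)] The columns with accepted indices and labels in $Z$ positively span $\R^m$.
\end{enumerate}
For (i) this follows from the Gaussian tail bound, and (ii) fails with probability at most $|I|(1-p)^{C_0m}$.

To treat (iii), let $y\in\R^m\setminus\{o\}$ and write $y=L^\top y_1+y_2$ with $Ly_2=o$. For a standard Gaussian vector $g$ we have
$$ \langle y,g\rangle=\langle y_1,Lg\rangle+\langle y_2,g\rangle,$$
where the last term is symmetrically distributed and independent of $Lg$. By (\ref{kappa}), there is $\alpha\in Z$ with $\langle y_1,a_\alpha\rangle\ge\kappa|y_1|$. If $y_1\ne o$, then $|Lg-a_\alpha|<\kappa$ implies that the first term on the right is positive. If $y_1=o$, then the last term is almost surely nonzero. Hence, for every index $j$ with label $\alpha$,
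\begin{equation}\label{p2}
\bP(j\text{ is accepted and }\langle y,g_j\rangle>0)\ge p/2.
\end{equation}
Suppose that (iii) fails. Then the cone of all $y$ satisfying $\langle y,g_j\rangle\le0$ for all accepted $j$ with labels in $Z$ is different from $\{o\}$. It is a union of closed faces of the arrangement formed by all $|Z|C_0m$ hyperplanes $g_j^\perp$ with labels in $Z$. These faces are almost surely pointed. So the cone contains a unit vector $y$ orthogonal to $m-1$ of these columns. Given $m-1$ columns, there are two choices of $y$, and (\ref{p2}) applies independently to at least $(C_0-1)m$ further columns. Therefore, by (\ref{C0}), statement (iii) fails with probability at most
$$ 2\binom{|Z|C_0m}{m-1}\left(1-\frac p2\right)^{(C_0-1)m}\le2\left(e|Z|C_0\,e^{-p(C_0-1)/2}\right)^m\le e^{-m}.$$
This proves the claim.

Assume now that (i), (ii) and (iii) hold. By (ii), we can choose a set $S_0$ of $q$ accepted indices, one for each label in $Y$. By Lemma \ref{L5},
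$$ U:=K\cup S_0$$
is a positive circuit. By (iii) and Carath\'eodory's theorem, there is a positive circuit $V$ consisting of accepted indices with labels in $Z$. Clearly $U\cap V=\emptyset$. We show that $U,V$ is a blocked pair.

Suppose that a sequence as in (\ref{path}) exists. We prove by induction that
\begin{equation}\label{ind}
T_i=K\cup S_i,
\end{equation}
where $S_i$ consists of $q$ accepted indices whose labels form a base $B_i\in\cR$. For $i=0$ this holds by (a). Assume that it holds for some $i\le m$. Let $j\in V$ be the index which enters in the next step, and let $\beta\in Z$ be its label. If $\beta\in B_i$, put $\alpha=\beta$; otherwise choose $\alpha$ according to (b). In either case, $B_i-\alpha+\beta$ is a base. Let $j^*\in S_i$ be the index with label $\alpha$. By Lemma \ref{L5}, the set $T_i-j^*+j$ is a positive circuit. It is contained in $T_i\cup\{j\}$ and differs from $T_i$, and the same is true of $T_{i+1}$. From (\ref{two}) we conclude that
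$$ T_{i+1}=T_i-j^*+j.$$
The index which leaves belongs to $U$, so $j^*\in S_0$ and $\alpha\in Y$. In particular $\alpha\neq\beta$, and (b) gives $B_i-\alpha+\beta\in\cR$. This completes the induction.

For $i=m+1$, relation (\ref{ind}) yields $K\subset V$, which is false. Hence $U,V$ is a blocked pair. \hfill$\Box$

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T2}.

We compare $\widetilde G$ with a Gaussian matrix. Let $\ell\le N/2$. The rows of $\widetilde G_{[\ell]}$ are independent centered Gaussian vectors. Their covariance matrix has the simple eigenvalue $1-\ell/N$, and all its other eigenvalues are equal to one. Hence the density of each row, with respect to the standard Gaussian measure on $\R^\ell$, is at most
\begin{equation}\label{dens}
\left(1-\frac{\ell}{N}\right)^{-1/2}\le e^{\ell/N}.
\end{equation}

First let $m$ be constant. By the preceding proof, the probability that a Gaussian $m\times\ell$ matrix has no blocked pair tends to zero as $\ell\to\infty$. For $\widetilde G_{[\ell]}$ it is larger by a factor of at most $e^{m}$. The choice $\ell=\lfloor N/2\rfloor$ gives the assertion.

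Now let $m\to\infty$. We keep the notation of the preceding proof, and we denote by $\bP$ and $\widetilde\bP$ the distributions of the first $\bar n$ columns of $G$ and $\widetilde G$, respectively. If these columns have no blocked pair, then one of the following events occurs.
\begin{enumerate}
\item[$F_1$:] The submatrix formed by the first $k$ rows and the first $n$ columns is not in $\mathcal E$.
\item[$F_2$:] This submatrix is in $\mathcal E$, but the first $n$ columns have no core.
\item[$F_3$:] The first $n$ columns have a core, but the first $\bar n$ columns have no blocked pair.
\end{enumerate}
Lemma \ref{L4} and the preceding proof show that $\bP(F_1\cup F_3)\le e^{-c_2m}$ for large $m$, with an absolute constant $c_2\in(0,1)$. Put
$$ \delta_1:=1-\frac{c_2}{2C_1}.$$
If $d/N\ge\delta_1$, then $\bar n/N\le C_1m/N\le c_2/2$. Applying (\ref{dens}) to all $m$ rows, we get
$$ \widetilde\bP(F_1\cup F_3)\le e^{c_2m/2}\,e^{-c_2m}\to0.$$
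For $F_2$, we condition on the first $k$ rows and apply (\ref{dens}) only to the last $q$ rows, which are independent of them. This shows that $\widetilde\bP(F_2)$ is at most $e^q$ times the supremum in Lemma \ref{L4}, and hence tends to zero. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}\label{sec6}

We write $Q$ in the form (\ref{slack}), with a system in $\R^q$ indexed by $I$. Let $G$ be a Gaussian $m\times N$ matrix, where $m=N-d\to\infty$. Since $\delta>1/2$, there is $\varepsilon>0$ such that $N\ge(2+3\varepsilon)m$ for large $d$. We use the parameters (\ref{param}) with these values of $q$ and $\varepsilon$.

By Lemma \ref{L4}, with probability tending to one, the first $n$ columns of $G$ have a core $K$. We condition on these columns and take $L$ from Lemma \ref{L5}. At least $\varepsilon m$ columns remain. For given $\alpha\in I$, each of them satisfies
$$ |Lg_j-a_\alpha|<\kappa\qquad\text{and}\qquad|g_j|\le m$$
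with a probability that is bounded away from zero for large $m$. Hence, with probability tending to one, we can choose distinct such indices $j(\alpha)$, $\alpha\in I$.

Let $F$ be the face of $P(G)$ consisting of the points with support in $K\cup j(I)$. By Lemma \ref{L5}, each base $B$ yields a vertex of $F$ with support $K\cup j(B)$. In particular, $F$ is not empty, so it is a simple polytope of dimension
$$ |K|+|I|-m-1=|I|-q=\dim Q.$$
Adjacent vertices of $Q$ yield adjacent vertices of $F$. Thus the graph of $Q$ is embedded in the graph of $F$. Both graphs are regular of the same degree, and the graph of $F$ is connected, so every vertex of $F$ arises in this way. In both polytopes, the vertex sets of the faces are obtained by requiring the support to lie in a given set of indices. Therefore $F$ and $Q$ are combinatorially isomorphic. By Section \ref{sec2}, this proves the first assertion.

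For the second assertion we take $Q=Q_0$. A non-revisiting path of facets of $C_N$ corresponds to an edge path in $P(G)$ which never returns to a facet that it has left. Suppose that such a path joins two vertices of $F$. Then it stays in every facet containing both endpoints, and hence in $F$. At each step it enters a facet of $F$ which it has not met before. Since $F$ has $2q_0$ facets, of which $q_0$ contain the initial vertex, the path has length at most $q_0$. But $F$ has two vertices at a larger distance, so these are not joined by a non-revisiting path. \hfill$\Box$

\end{document}
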